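\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bN}{\mathsf{N}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Maximal Haagerup subgroups of $\bz^2\rtimes SL_2(\bz)$ via orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jiang and Skalski classifying the maximal Haagerup subgroups of $\bz^2\rtimes SL_2(\bz)$. Earlier proofs rest on Burger's theorem on relative Property (T). We observe instead that the signs of characters turn the Haagerup property into an invariant probability measure on the orders of the translation subgroup, and then apply the identity $g+g^{-1}=\Tr(g)I$. The same argument shows that $L(\bz^2\rtimes C)$ is a maximal Haagerup subalgebra for every infinite maximal amenable subgroup $C<SL_2(\bz)$, with no factoriality assumption.
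\end{abstract}

\maketitle

Since Popa proved that the generator masa of a free group factor is maximal amenable (\cite{Pop}), much work has gone into finding subgroups and subalgebras which are maximal with respect to an approximation property. For the Haagerup property (\cite{Haa}, \cite{ccjjv}) this line of research was opened by Jiang and Skalski. Their main classification result, \cite[Theorem 2.12]{JS}, says that the maximal Haagerup subgroups of $\bz^2\rtimes SL_2(\bz)$ are precisely
\begin{itemize}
\item the preimages of the maximal amenable subgroups of $SL_2(\bz)$;
\item the graphs of non-extendable $\bz^2$-valued cocycles on non-amenable subgroups of $SL_2(\bz)$.
\end{itemize}
The difficulty lies in showing that a Haagerup subgroup which contains a non-zero translation is amenable.

The argument in \cite{JS} treats each possible rank of the translation subgroup separately. It uses the Tits alternative, almost malnormality of hyperbolically embedded subgroups, and above all Burger's theorem (\cite{Bur}) that $(\bz^2\rtimes S,\bz^2)$ has relative Property (T) for every non-amenable $S<SL_2(\bz)$. The simplest earlier proof known to us is due to Valette (\cite{Val}), and covers also the higher symmetric powers of $\bz^2$. He reduces the problem, by irreducibility and a finite index argument, to relative Property (T) for a semidirect product. This he obtains from Burger's criterion \cite[Proposition 7]{Bur} and from Furstenberg's description of stabilisers of measures on projective spaces, \cite[Corollary 3.2.2]{Zim}.

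The proof below uses none of these results, and needs no reduction to a semidirect product. To a character $\chi$ of the translation subgroup we attach the set $\{u:\im\chi(u)>0\}$. In the limit provided by the Haagerup property this set becomes the positive cone of a random order with invariant law. If $\Tr(g)\geq 2$, then in any order the sequence $(g^ku)_{k\in\bz}$ passes from positive to negative at most once, so by invariance it almost surely never does. Hence one order is preserved by all such $g$ at once, and this makes the group virtually solvable. The only analytic tools are the spectral theorem and weak$^*$ compactness.

Two ideas are borrowed. Almost invariant spectral measures are the usual starting point for proofs of relative Property (T), as in \cite{Bur} and \cite{Sha}. Recurrence on a compact space of orders is the method of Morris (\cite{Mor}), who built on ideas of Ghys and Sikora (\cite{Sik}); his Example 4.6, on recurrent orders of $\bz^2\rtimes F$ for a free subgroup $F$ of finite index in $SL_2(\bz)$, is a close relative of Lemmas \ref{lem:fixed} and \ref{lem:line}. What we have not seen elsewhere is the link between the two, Lemma \ref{lem:sign}. It replaces the passage from the torus to the projective line, which is equivariant only near the origin, by an exactly equivariant map.

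The method also simplifies the operator algebraic companion of the classification. By \cite[Theorem 3.1]{JS}, if $C<SL_2(\bz)$ is infinite and maximal amenable and $L(\bz^2\rtimes C)$ is a factor, then this factor is a maximal Haagerup subalgebra; see \cite{JV} for higher dimensions. The proof in \cite{JS} relies on theorems of Ioana (\cite{Ioa}) and of Boutonnet and Carderi (\cite{BC}). We use neither, and we do not assume factoriality, so the upper triangular subgroup is also allowed.

Section 1 constructs the measure on orders and Section 2 proves the classification. Section 3, which is not needed for that proof, deals with von Neumann algebras, and Section 4 contains a question.

Groups are countable and discrete. We write $G=\bz^2\rtimes SL_2(\bz)$, with product $(u,g)(v,h)=(u+gv,gh)$, and denote by $p:G\to SL_2(\bz)$ the quotient map. The symbol $<$ is used for inclusions of groups and of von Neumann algebras, equality being allowed.

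\section{Haagerup property and orders}

This section concerns arbitrary groups; matrices enter only in the next one.

\subsection*{Definitions}

\begin{defn}
A group $H$ is Haagerup if the constant function $1$ is a pointwise limit of positive-definite functions $\varphi_n\in c_0(H)$ with $\varphi_n(e)=1$.
\end{defn}

This property clearly passes to subgroups. We quote only two facts about it: amenable groups are Haagerup, and so is $SL_2(\bz)$ (\cite[Section 1.2]{ccjjv}).

\begin{defn}
An order on an abelian group $A$ is a set $P\subset A$ such that $P+P\subset P$ and $A$ is the disjoint union of $P$, $\{0\}$ and $-P$. We write $u\prec v$ if $v-u\in P$.
\end{defn}

The orders form a closed subset $\Ord(A)$ of the compact metrisable space $2^A$ of all subsets of $A$. An automorphism $g$ of $A$ acts on $2^A$, and acts on the dual group $\widehat A$ by $(g\chi)(u)=\chi(g^{-1}u)$. The Borel map
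\[
\sigma:\widehat A\to 2^A,\qquad \sigma(\chi)=\{u\in A:\im\chi(u)>0\},
\]
satisfies $\sigma(g\chi)=g\sigma(\chi)$.

\subsection*{Invariant measures on orders}

\begin{lem}\label{lem:sign}
Let $A$ be a torsion-free abelian normal subgroup of a Haagerup group $H$. Then $\Ord(A)$ carries a probability measure invariant under the conjugation action of $H$.
\end{lem}

\begin{proof}
Write $\varphi_n(h)=\langle\pi_n(h)\xi_n,\xi_n\rangle$, where $\pi_n$ is a unitary representation and $\xi_n$ a unit vector. Let $E_n$ be the spectral measure of $\pi_n|_A$ and put $\mu_n(B)=\|E_n(B)\xi_n\|^2$ for Borel sets $B\subset\widehat A$. Thus $\varphi_n(u)=\int\chi(u)\,d\mu_n(\chi)$ for $u\in A$. After passing to a subsequence, $\sigma_*\mu_n$ converges weak$^*$ to a probability measure $\nu$ on $2^A$, that is,
\begin{equation}\label{eq:limit}
\nu(U)=\lim_n\mu_n(\sigma^{-1}(U))\quad\text{for every clopen }U\subset 2^A.
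\end{equation}
For $h\in H$ we have $E_n(hB)=\pi_n(h)E_n(B)\pi_n(h)^*$, and therefore
\[
|\mu_n(hB)-\mu_n(B)|\leq 2\|\pi_n(h)\xi_n-\xi_n\|\longrightarrow 0 .
\]
As $\sigma$ is equivariant, $\nu$ is invariant.

Being an order amounts to countably many clopen conditions, so by \eqref{eq:limit} it suffices to check that $\sigma(\chi)$ violates each of them with $\mu_n$-probability tending to $0$. The set $\sigma(\chi)$ never contains $0$, nor both $u$ and $-u$. If it contains neither $u$ nor $-u$, then $\chi(2u)=1$. For $u\neq0$, dominated convergence and $\varphi_n\in c_0(H)$ give
\[
\mu_n\{\chi:\chi(2u)=1\}=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\varphi_n(2ku)=0 .
\]
Finally, the product of two numbers in the open first quadrant has positive imaginary part. So if $u,v\in\sigma(\chi)$ and $u+v\notin\sigma(\chi)$, then $\re\chi(u)\leq0$ or $\re\chi(v)\leq 0$. But for every $u\in A$
\[
\mu_n\{\chi:\re\chi(u)\leq0\}\leq\int(1-\re\chi(u))\,d\mu_n(\chi)=1-\re\varphi_n(u)\longrightarrow0 .\qedhere
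\]
\end{proof}

\section{Maximal Haagerup subgroups of $\bz^2\rtimes SL_2(\bz)$}

We first record two elementary facts on orders in the plane, and then deduce the classification.

\subsection*{Orders on subgroups of $\bz^2$}

Fix a non-zero subgroup $A<\bz^2$.

\begin{lem}\label{lem:fixed}
Let $g\in SL_2(\bz)$ satisfy $gA=A$ and $\Tr(g)\geq2$, and let $\nu$ be a $g$-invariant probability measure on $\Ord(A)$. Then $gP=P$ for $\nu$-almost every $P$.
\end{lem}

\begin{proof}
Fix $u\in A\setminus\{0\}$. For $k\in\bz$ put $u_k=g^ku$, and let $Z_k$ be the set of orders in which $u_{k+1}\prec0\prec u_k$. Since $g+g^{-1}=\Tr(g)I$,
\[
u_{j+1}-u_j=(u_j-u_{j-1})+(\Tr(g)-2)u_j .
\]
Hence, in any order, $u_j\prec0$ and $u_j\prec u_{j-1}$ together imply $u_{j+1}\prec u_j\prec0$. By induction, an order in $Z_k$ has $u_j\prec 0$ for all $j>k$. The sets $Z_k=g^kZ_0$ are thus pairwise disjoint. They have equal measure, so they are null. As $A$ is countable, almost every $P$ satisfies $gP\subset P$, and an inclusion between orders is an equality.
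\end{proof}

The second fact is classical.

\begin{lem}\label{lem:line}
To each $P\in\Ord(A)$ one can assign a line $\ell(P)\subset\br^2$ through the origin so that $\ell(gP)=g\ell(P)$ whenever $g\in SL_2(\bz)$ and $gA=A$.
\end{lem}

\begin{proof}
If $A$ spans a line, take that line. Otherwise $\bq A=\bq^2$. The convex hull of $P$ misses $0$: a vanishing convex combination of integer vectors can be chosen with rational coefficients, and clearing denominators would give $0\in P$. So some non-zero linear functional $f$ is non-negative on $P$. Then $P$ contains every $u\in A$ with $f(u)>0$, and the closed convex cone generated by $P$ is the half-plane $\{f\geq0\}$. Let $\ell(P)$ be its boundary.
\end{proof}

\subsection*{The classification}

\begin{prop}\label{prop:criterion}
A subgroup $H<G$ is Haagerup if and only if $H\cap\bz^2=\{0\}$ or $p(H)$ is amenable.
\end{prop}

\begin{proof}
Put $A=H\cap\bz^2$ and $S=p(H)$. If $A=\{0\}$, then $H$ embeds in $SL_2(\bz)$, and if $S$ is amenable, then so is $H$. In both cases $H$ is Haagerup.

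Now let $H$ be Haagerup and $A\neq\{0\}$. Conjugation by $h\in H$ acts on $A$ as the matrix $p(h)$, so Lemma \ref{lem:sign} gives an $S$-invariant probability measure on $\Ord(A)$. Consider the finite index subgroup $S_0=\{g\in S:g\equiv I \bmod 4\}$. For $g\in S_0$ we have $\Tr(g)\equiv2\bmod4$, whence
\begin{equation}\label{eq:square}
\Tr(g^2)=\Tr(g)^2-2\geq2 .
\end{equation}
By Lemma \ref{lem:fixed} and countability, some order $P$ is fixed by $S_1=\langle g^2:g\in S_0\rangle$. Then $S_1$ preserves the line $\ell(P)$, so it is triangular in a suitable basis and hence solvable. Moreover $S_1$ is normal in $S_0$, and $S_0/S_1$ is abelian because all its squares are trivial. Thus $S_0$ is solvable and $S$ is amenable.
\end{proof}

For $S<SL_2(\bz)$, a map $c:S\to\bz^2$ is a \emph{cocycle} if $c(gh)=c(g)+gc(h)$ for all $g,h\in S$, or equivalently if its graph $\{(c(g),g):g\in S\}$ is a subgroup of $G$. Such graphs are exactly the subgroups meeting $\bz^2$ trivially. The cocycles $g\mapsto v-gv$ with $v\in\bz^2$ are the \emph{coboundaries}. What remains is formal, as it is in \cite{JS} and \cite{Val}.

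\begin{thm}[{\cite[Theorem 2.12]{JS}}]\label{thm:main}
A subgroup $H<G$ is maximal Haagerup if and only if it has one of the following two mutually exclusive forms:
\begin{enumerate}
\item $H=\bz^2\rtimes C$, with $C$ a maximal amenable subgroup of $SL_2(\bz)$;
\item $H$ is the graph of a cocycle $c:S\to\bz^2$, where $S<SL_2(\bz)$ is non-amenable and $c$ extends to a cocycle on no strictly larger subgroup of $SL_2(\bz)$.
\end{enumerate}
In case (2), $H\cong S$. Further, $H$ is conjugate to $S$ in $G$ if and only if $c$ is a coboundary, and then $S=SL_2(\bz)$.
\end{thm}

\begin{proof}
Put $S=p(H)$, and suppose first that $S$ is amenable. If $H$ is maximal Haagerup, then it equals the amenable group $\bz^2\rtimes C$ for every amenable $C$ with $S<C<SL_2(\bz)$. So $H=\bz^2\rtimes S$ and $S$ is maximal amenable. Conversely, let $H$ be as in (1) and let $K<G$ be a Haagerup group containing $H$. By Proposition \ref{prop:criterion} the group $p(K)$ is amenable, so $p(K)=C$ and $K=H$.

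Suppose next that $S$ is non-amenable. By Proposition \ref{prop:criterion}, $H$ is Haagerup exactly when it is the graph of a cocycle $c$, and the Haagerup subgroups containing it are then exactly the graphs of the cocycles extending $c$. So $H$ is maximal Haagerup if and only if (2) holds.

In case (2), $p|_H$ is an isomorphism onto $S$. The conjugate of $S$ by $(v,k)\in G$ is $\{(v-gv,g):g\in kSk^{-1}\}$, which gives the statement on conjugacy. A coboundary extends to all of $SL_2(\bz)$, so it can occur in (2) only if $S=SL_2(\bz)$.
\end{proof}

\section{Maximal Haagerup subalgebras of $L(\bz^2\rtimes SL_2(\bz))$}

Let $\lambda_h$, $h\in G$, be the canonical unitaries of $L(G)$ and let $\tau$ be its trace. A von Neumann subalgebra $\bN<L(G)$ is Haagerup if there are unital, $\tau$-preserving, completely positive maps $\Phi_n:\bN\to\bN$ which induce compact operators on $L^2(\bN,\tau)$ converging strongly to the identity. This does not depend on the choice of the trace (\cite{Jol}), and $L(H)$ is Haagerup if and only if $H$ is (\cite{Cho}).

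In the next proof we pass from bimodules to spectral measures, as Ioana does in \cite{Ioa}, and locate an intermediate algebra through the conditional expectations of group unitaries, as in \cite[Section 3]{JS}.

\begin{thm}\label{thm:vN}
Let $a\in SL_2(\bz)$ satisfy $a\neq I$ and $\Tr(a)\geq2$, and let $D$ be the group of elements of $SL_2(\bz)$ which permute the eigenlines of $a$. If $L(\bz^2\rtimes\langle a\rangle)<\bN<L(G)$ and $\bN$ is Haagerup, then $\bN<L(\bz^2\rtimes D)$.
\end{thm}

\begin{proof}
The Stinespring construction for $\Phi_n$ yields a Hilbert $\bN$-bimodule $\mathcal H_n$ and a unit vector $\xi_n$ with $\langle x\xi_ny,\xi_n\rangle=\tau(\Phi_n(x)y)$ for $x,y\in\bN$. The group $H=\bz^2\rtimes\langle a\rangle$ acts unitarily on $\mathcal H_n$ by $\pi_n(h)\eta=\lambda_h\eta\lambda_h^*$. The functions
\[
\varphi_n(h)=\langle\pi_n(h)\xi_n,\xi_n\rangle=\tau(\Phi_n(\lambda_h)\lambda_h^*)
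\]
tend to $1$ pointwise. They lie in $c_0(H)$, since $\Phi_n$ is compact on $L^2(\bN,\tau)$ and the $\lambda_h$ are orthonormal. Form $E_n$, $\mu_n$ and $\nu$ as in the proof of Lemma \ref{lem:sign}, with $A=\bz^2$. By Lemma \ref{lem:fixed}, $\nu$ is concentrated on the compact set $F$ of orders fixed by $a$.

Let $g\in SL_2(\bz)\setminus D$. We claim that $F\cap g^{-1}F=\emptyset$. Indeed, if $P$ and $gP$ lie in $F$, then by Lemma \ref{lem:line} both $\ell(P)$ and $g\ell(P)$ are eigenlines of $a$. If $\Tr(a)=2$, there is only one eigenline. If $\Tr(a)>2$, there are two, and they are exchanged by the Galois conjugation of the quadratic field $\bq(\sqrt{\Tr(a)^2-4})$, which commutes with $g$. In both cases we would get $g\in D$.

We may therefore choose a clopen set $U\subset 2^{\bz^2}$ containing $F$ and disjoint from $g^{-1}F$. For $B=\sigma^{-1}(U)$, formula \eqref{eq:limit} gives $\mu_n(B)\to1$ and $\mu_n(gB)\to0$.

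Let $\mathbb E:L(G)\to\bN$ be the $\tau$-preserving conditional expectation and put $w=\mathbb E(\lambda_g)$. Then $w\lambda_v=\lambda_{gv}w$ for $v\in\bz^2$. So the contraction $T_n\eta=w\eta w^*$ of $\mathcal H_n$ satisfies $T_n\pi_n(v)=\pi_n(gv)T_n$, and consequently $T_nE_n(B)=E_n(gB)T_n$. Thus
\begin{align*}
|\tau(\Phi_n(w)w^*)|=|\langle T_n\xi_n,\xi_n\rangle|
&\leq|\langle T_n\xi_n,E_n(gB)\xi_n\rangle|+\|\xi_n-E_n(B)\xi_n\|\\
&\leq\mu_n(gB)^{1/2}+(1-\mu_n(B))^{1/2}\longrightarrow0 .
\end{align*}
The left hand side tends to $\tau(ww^*)$, so $w=0$. It follows that $\mathbb E(\lambda_v\lambda_g)=0$ for all $v\in\bz^2$ and $g\notin D$. In other words, the Fourier coefficients of every element of $\bN$ vanish outside $\bz^2\rtimes D$.
\end{proof}

\begin{cor}
For every infinite maximal amenable subgroup $C<SL_2(\bz)$, the algebra $L(\bz^2\rtimes C)$ is a maximal Haagerup von Neumann subalgebra of $L(G)$.
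\end{cor}

\begin{proof}
The algebra is Haagerup because $\bz^2\rtimes C$ is amenable. As $C$ is infinite, it contains some $g\neq\pm I$ with $g\equiv I\bmod4$. Put $a=g^2$. Then $a\neq I$, since $-I$ is the only involution in $SL_2(\bz)$, and $\Tr(a)\geq2$ as in \eqref{eq:square}. By Theorem \ref{thm:vN}, every Haagerup subalgebra containing $L(\bz^2\rtimes C)$ lies in $L(\bz^2\rtimes D)$. In particular $C<D$. A subgroup of index at most $2$ in $D$ preserves a line, so $D$ is amenable and $C=D$.
\end{proof}

\section{An open problem}

The argument of Section 3 needs the subalgebra to contain the translations, so it says nothing about the second family in Theorem \ref{thm:main}.

\begin{prob}
For which subgroups $H$ in Theorem \ref{thm:main}(2) is $L(H)$ a maximal Haagerup subalgebra of $L(G)$?
\end{prob}

Jiang proved in \cite{Jia} that this holds for $H=SL_2(\bz)$, and hence whenever the cocycle is a coboundary. We do not know the answer in general.

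\begin{thebibliography}{CCJJV}

\bibitem[BC]{BC} R.~Boutonnet and A.~Carderi, \emph{Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups}, Geom. Funct. Anal. \textbf{25} (2015), 1688--1705.

\bibitem[Bur]{Bur} M.~Burger, \emph{Kazhdan constants for $SL(3,\bz)$}, J. Reine Angew. Math. \textbf{413} (1991), 36--67.

\bibitem[CCJJV]{ccjjv} P.-A.~Cherix, M.~Cowling, P.~Jolissaint, P.~Julg and A.~Valette, \emph{Groups with the Haagerup property}, Progress in Mathematics 197, Birkh\"auser, 2001.

\bibitem[Cho]{Cho} M.~Choda, \emph{Group factors of the Haagerup type}, Proc. Japan Acad. Ser. A \textbf{59} (1983), 174--177.

\bibitem[Haa]{Haa} U.~Haagerup, \emph{An example of a non nuclear $C^*$-algebra, which has the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[Ioa]{Ioa} A.~Ioana, \emph{Relative property (T) for the subequivalence relations induced by the action of $SL_2(\bz)$ on $\mathbb T^2$}, Adv. Math. \textbf{224} (2010), 1589--1617.

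\bibitem[Jia]{Jia} Y.~Jiang, \emph{Maximal Haagerup subalgebras in $L(\bz^2\rtimes SL_2(\bz))$}, arXiv:2003.00687.

\bibitem[JS]{JS} Y.~Jiang and A.~Skalski, \emph{Maximal subgroups and von Neumann subalgebras with the Haagerup property}, Groups Geom. Dyn. \textbf{15} (2021), 849--892; arXiv:1903.08190.

\bibitem[Jol]{Jol} P.~Jolissaint, \emph{Haagerup approximation property for finite von Neumann algebras}, J. Operator Theory \textbf{48} (2002), 549--571.

\bibitem[JV]{JV} P.~Jolissaint and A.~Valette, \emph{The linear $SL_2(\bz)$-action on $\mathbb T^n$: ergodic and von Neumann algebraic aspects}, arXiv:2311.02683.

\bibitem[Mor]{Mor} D.~W.~Morris, \emph{Amenable groups that act on the line}, Algebr. Geom. Topol. \textbf{6} (2006), 2509--2518.

\bibitem[Pop]{Pop} S.~Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. \textbf{50} (1983), 27--48.

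\bibitem[Sha]{Sha} Y.~Shalom, \emph{Bounded generation and Kazhdan's property (T)}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 145--168.

\bibitem[Sik]{Sik} A.~S.~Sikora, \emph{Topology on the spaces of orderings of groups}, Bull. London Math. Soc. \textbf{36} (2004), 519--526.

\bibitem[Val]{Val} A.~Valette, \emph{Maximal Haagerup subgroups in $\bz^{n+1}\rtimes_{\rho_n}GL_2(\bz)$}, arXiv:2303.06450.

\bibitem[Zim]{Zim} R.~J.~Zimmer, \emph{Ergodic theory and semisimple groups}, Monographs in Mathematics 81, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
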